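\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{ergodic}{Ergodic theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}

\title[Asymptotic direction by the ergodic theorem]
{Asymptotic direction for random walks in random environments
by the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Simenhaus's theorem: a random walk in an
i.i.d.\ elliptic environment has a deterministic asymptotic direction
if and only if it is transient in a non-empty open set of directions.
The annealed walk is generated from an array of independent uniform
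variables, with a new row for each record. The result then follows
from Birkhoff's theorem for the shift of the rows, with no
decomposition into independent pieces and no renewal theorem.
\bigskip

\noindent\textsc{R\'esum\'e:}
Nous donnons une preuve courte du th\'eor\`eme de Simenhaus sur la
direction asymptotique. La marche est engendr\'ee par un tableau de
variables uniformes ind\'ependantes, en changeant de ligne \`a chaque
record, et le r\'esultat d\'ecoule du th\'eor\`eme de Birkhoff.
\end{abstract}

\maketitle

\section{Introduction and results}

This note gives a short and self-contained proof of the
characterization, due to Simenhaus \cite{Sim}, of the random walks in
i.i.d.\ environments that have an asymptotic direction. We start with
the model. Let $d\geq1$, let $|\cdot|$ be the Euclidean norm, and let
$\cE=\{e\in\Z^d:|e|=1\}$. An environment is a family
$\omega=(\omega_z)_{z\in\Z^d}$ of probability vectors on $\cE$. Under
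$\mathbb P$, with expectation $\mathbb E$, these vectors are i.i.d.\
and strictly elliptic:
\[
 \mathbb P\big(\omega_0(e)>0\text{ for all }e\in\cE\big)=1 .
\]
Under the quenched law $P_{x,\omega}$, the walk $X=(X_n)_{n\geq0}$ is
the Markov chain that starts at $x$ and jumps from $z$ to $z+e$ with
probability $\omega_z(e)$. The annealed law is
$P_x=\mathbb E[P_{x,\omega}(\cdot)]$. For $\ell\in\R^d$ and $\nu$ in
the unit sphere $S^{d-1}$, consider the events
\[
 A_\ell=\{X_n\cdot\ell\to+\infty\},\qquad
 B_\nu=\{X_n/|X_n|\to\nu\},
\]
with the convention $0/|0|=0$. Our aim is the following statement,
which is Theorem~1 of \cite{Sim}.

\begin{theorem}[Simenhaus]\label{thm}
These conditions are equivalent.
\begin{itemize}
\item[\textit{i})] $P_0(A_\ell)=1$ for every $\ell$ in some non-empty
open subset $\mathcal O$ of $\R^d$.
\item[\textit{ii})] $P_0(B_\nu)=1$ for some $\nu\in S^{d-1}$.
\item[\textit{iii})] For some $\nu\in\R^d\setminus\{0\}$, one has
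$P_0(A_\ell)=1$ whenever $\ell\cdot\nu>0$.
\end{itemize}
\end{theorem}

The other result of \cite{Sim}, Proposition~1 there, then takes three
more lines.

\begin{proposition}[Simenhaus]\label{prop:two}
If $P_0(B_\nu)>0$ and $P_0(B_{\nu'})>0$, then $\nu'=\pm\nu$.
\end{proposition}

The substance of Theorem~\ref{thm} is that \textit{i}) implies
\textit{ii}). The proof in \cite{Sim}, like the proof of the extension
by Drewitz and Ram\'{\i}rez \cite{DR}, has five steps. The walk is
shown to stay in a cone with positive probability. Cone renewal times,
modelled on \cite{SZ} and \cite{CZ}, are constructed by successive
trials and shown to be finite. The pieces of path between them are
shown to be i.i.d. Their mean width is shown to be finite by an
argument of Zerner \cite[Lemma~3.2.5]{Zei}, which uses the renewal
theorem and a direction with coprime integer coordinates. Finally the
law of large numbers is applied. For \textit{ii}) implies
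\textit{iii}), \cite{Sim} also uses the zero--one law for
$A_\ell\cup A_{-\ell}$ from \cite{ZM}. A recent preprint
\cite[Section~2]{OAI} obtains an asymptotic direction from transience
in a single direction, under uniform ellipticity. It uses i.i.d.\
pieces and their mean width as well, followed by a longer estimate on
their radius.

We keep the first of the five steps and replace the other four by one
observation. Generate the annealed walk from an i.i.d.\ array, moving
to a new row at each record in direction $\ell$. The event that the
walk stays in a cone after its $k$-th record is then the $k$-th shift
of one fixed event of the array. The ergodic theorem shows that such
records exist, that the displacement between two of them is integrable,
and that these displacements have a deterministic average. The
independence of the pieces is neither proved nor used, and no result on
random walks in random environments is assumed.

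Several ingredients come from earlier work. Controlling the transverse
displacement by a cone is the idea of \cite{Sim}, and the records we
select are essentially its cone renewal times. Lemma~\ref{lem:cone} is
a version of \cite[Lemma~1]{Sim}. We prove it by the usual argument for
half-spaces, which looks at the minimum of the path (see for instance
\cite[Section~2]{OAI}). Counting records instead of levels, to allow an
arbitrary real direction, is also done in \cite{OAI}. Formula
\eqref{eq:reinforced} is the description of the annealed walk as a
reinforced walk, from Enriquez and Sabot \cite{ES}. Expressing
regeneration through shifts of a driving sequence is classical in other
settings \cite{Bor,CFF,FZ}, and Holmes and Salisbury \cite{HS} use an
ergodic shift to show that the velocity is deterministic in two-valued
environments. What this note adds is the coding of
Lemma~\ref{lem:coding}, with rows indexed by records, and the proof
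that results from it.

Apart from basic facts on Markov chains, the only result we quote is
Birkhoff's theorem, in the following form (see
\cite[Chapter~6]{Dur}; the non-negative case follows by truncation).

\begin{ergodic}
Let $U=(U_k)_{k\geq0}$ be an i.i.d.\ sequence in a measurable space and
let $\theta U=(U_{k+1})_{k\geq0}$. If $f(U)$ is integrable, or
non-negative with possibly infinite mean, then
$\frac1n\sum_{k<n}f(\theta^kU)\to E[f(U)]$ almost surely.
\end{ergodic}

It remains to fix some notation. For $\ell\neq0$, let
\[
 C_\ell=A_\ell\cap
 \Big\{\limsup_{n\to\infty}\frac{|X_n|}{X_n\cdot\ell}<\infty\Big\}.
\]
The events $A_\ell$ and $C_\ell$ depend only on $\ell/|\ell|$. A
\emph{path} is a nearest-neighbour sequence $(x_n)$ with $x_0=0$. Given
$\ell\in S^{d-1}$, we call $x\cdot\ell$ the \emph{height} of $x$. The
\emph{record times} of a path are
\[
 T_0=0,\qquad
 T_{k+1}=\inf\{n>T_k:\ x_n\cdot\ell>x_{T_k}\cdot\ell\},
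\]
with $\inf\emptyset=\infty$. They are all finite if
$x_n\cdot\ell\to\infty$. A step raises the height by at most $1$, so
when $T_k<\infty$,
\begin{equation}\label{eq:records}
 x_n\cdot\ell<x_{T_k}\cdot\ell\leq k\qquad\text{for all }n<T_k .
\end{equation}
Finally, for $c>0$, let $G_c$ be the set of infinite paths such that
\[
 x_n\cdot\ell\to\infty\qquad\text{and}\qquad
 |x_n|\leq c\,x_n\cdot\ell\ \text{ for all }n\geq0 .
\]

\section{Proofs}

Fix $\ell\in S^{d-1}$. We first pass from a walk that ends up in a cone
to a walk that never leaves one.

\begin{lemma}\label{lem:cone}
If $P_0(C_\ell)>0$, then $P_0(X\in G_c)>0$ for some $c$.
\end{lemma}

\begin{proof}
On $C_\ell$, there is a last time $m$ at which the height is minimal.
The ratios $|X_n-X_m|/\big((X_n-X_m)\cdot\ell\big)$, $n>m$, have
positive denominators and a finite upper limit, so they are bounded.
Thus $X_{m+\cdot}-X_m\in G_c$ for some integer $c$. By countability,
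there are deterministic $m$, $c$ and $x$ such that
\[
 0<P_0(X_m=x,\ X_{m+\cdot}-x\in G_c)
 \leq\mathbb E\big[P_{x,\omega}(X-x\in G_c)\big]=P_0(X\in G_c).
\]
Here we used the Markov property under $P_{0,\omega}$, and then
translation invariance.
\end{proof}

We now describe the coding. For a finite path $(x_0,\dots,x_n)$ and a
site $z$, let $N_z\in\N^{\cE}$ count the steps taken from $z$:
\[
 N_z(e)=\#\{m<n:\ x_m=z,\ x_{m+1}=z+e\}.
\]
We call $N_{x_n}$ the \emph{current count}. Put
$w(N)=\mathbb E\big[\prod_e\omega_0(e)^{N(e)}\big]$. The sites being
i.i.d., $X$ follows this path with $P_0$-probability $\prod_zw(N_z)$.
Taking the ratio of two such products gives
\begin{equation}\label{eq:reinforced}
 P_0(X_{n+1}-X_n=e\mid X_0,\dots,X_n)=q_N(e):=
 \frac{w(N+\delta_e)}{w(N)},
\end{equation}
where $N$ is the current count of $(X_0,\dots,X_n)$ and $N+\delta_e$ is
$N$ with its $e$-th entry increased by one. For each $N$, choose a
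measurable map $\varphi_N:[0,1]\to\cE$ that sends the uniform law to
$q_N$.

Let $U=(U_{k,i})_{k,i\geq0}$ be independent uniform variables on
$[0,1]$, and let $\theta$ be the shift of the rows,
$(\theta U)_{k,i}=U_{k+1,i}$. Define a path $Y=Y(U)$ as follows. Set
$Y_0=0$. Given $(Y_0,\dots,Y_n)$, with current count $N$ and latest
record time $T_k\leq n$, set
\[
 Y_{n+1}=Y_n+\varphi_N(U_{k,\,n-T_k}).
\]
So the walk reads along a row, and goes to the start of the next row
when it makes a record. From now on $T_k$ refers to $Y$. We write
$Y^k=Y(\theta^kU)$, and $T^k_j$ for the record times of $Y^k$.

\begin{lemma}\label{lem:coding}
\textup{(a)} The path $Y$ has the law of $X$ under $P_0$.

\textup{(b)} Suppose that $T_k<\infty$ and $Y^k_n\cdot\ell\geq0$ for
all $n$. Then, for all $n,j\geq0$,
\[
 Y_{T_k+n}=Y_{T_k}+Y^k_n\qquad\text{and}\qquad T_{k+j}=T_k+T^k_j .
\]
\end{lemma}

\begin{proof}
(a) The entries of $U$ read along a prescribed path $(x_0,\dots,x_n)$
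are determined by that path, and they are distinct. The event that $Y$
follows the path is therefore an intersection of $n$ independent
events, whose probabilities are the successive factors
\eqref{eq:reinforced}.

(b) We prove the first identity by induction; the second follows from
it. Suppose that it holds at times $0,\dots,n$. The site $Y_{T_k+n}$ is
at least as high as $Y_{T_k}$, so by \eqref{eq:records} it was not
visited before $T_k$. Hence $Y$ at time $T_k+n$ and $Y^k$ at time $n$
have the same current count. Moreover, if the latest record time of
$Y^k$ up to $n$ is $T^k_j$, then that of $Y$ up to $T_k+n$ is
$T_{k+j}=T_k+T^k_j$. Both walks thus read the entry
$U_{k+j,\,n-T^k_j}$, and they take the same step.
\end{proof}

\begin{proposition}\label{prop:main}
If $P_0(C_\ell)>0$, there is a deterministic $\nu\in S^{d-1}$ such that
$X_n/|X_n|\to\nu$, $P_0$-almost surely on $A_\ell$.
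\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coding}(a), we may work with $Y$. Take $c$ from
Lemma~\ref{lem:cone}, and call $k\geq0$ \emph{good} if $Y^k\in G_c$.
This is a condition on $\theta^kU$, and it has probability
$p=P_0(X\in G_c)>0$. By the ergodic theorem, the good indices almost
surely form an infinite sequence $g_0<g_1<\cdots$ with $j/g_j\to p$.
In particular,
\begin{equation}\label{eq:gaps}
 (g_{j+1}-g_j)/g_j\to0 .
\end{equation}
Write $s_j=T^{g_j}_{g_{j+1}-g_j}$, which is finite since
$Y^{g_j}\in G_c$. By the definition of $G_c$ and \eqref{eq:records},
\begin{equation}\label{eq:piece}
 |Y^{g_j}_n|\leq c\,Y^{g_j}_n\cdot\ell\leq c\,(g_{j+1}-g_j)
 \qquad\text{for }0\leq n\leq s_j .
\end{equation}

Let $F(U)=Y_{T_{g_1}}$ if $0$ is good, and $F(U)=0$ otherwise. Then
$F(\theta^{g_j}U)=Y^{g_j}_{s_j}$, while $F(\theta^kU)=0$ if $k$ is not
good. So \eqref{eq:piece} gives
$\sum_{k<g_j}|F(\theta^kU)|\leq c\,g_j$, and the ergodic theorem
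applied to $|F|$ shows that $E|F|\leq c$. The vector $v=E[F]$ is not
zero, because $F\cdot\ell>0$ when $0$ is good.

Suppose now that $Y_n\cdot\ell\to\infty$, so that the times
$t_j=T_{g_j}$ are finite. By Lemma~\ref{lem:coding}(b),
$t_{j+1}=t_j+s_j$ and $Y_{t_j+n}=Y_{t_j}+Y^{g_j}_n$. Using the ergodic
theorem for each coordinate of $F$, we get almost surely
\[
 \frac{Y_{t_j}}{g_j}
 =\frac{Y_{t_0}}{g_j}+\frac1{g_j}\sum_{k<g_j}F(\theta^kU)
 \xrightarrow[j\to\infty]{}v .
\]
By \eqref{eq:piece} and \eqref{eq:gaps}, $|Y_n-Y_{t_j}|/g_j\to0$
uniformly over $t_j\leq n\leq t_{j+1}$. Hence $Y_n/|Y_n|\to v/|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Assume \textit{i}). Choose a basis $\ell_1,\dots,\ell_d$ of $\R^d$
inside $\mathcal O$, and let $\ell=\sum_i\ell_i$. Almost surely
$X_n\cdot\ell_i\to\infty$ for each $i$, so that
$X_n\cdot\ell=\sum_i|X_n\cdot\ell_i|$ for large $n$. As
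$x\mapsto\sum_i|x\cdot\ell_i|$ is a norm, $P_0(C_\ell)=1$.
Proposition~\ref{prop:main}, applied to $\ell/|\ell|$, gives
\textit{ii}).

Next, by ellipticity, the quenched chain is irreducible for almost
every $\omega$. If it is recurrent, it almost surely visits every site
infinitely often, and $X_n/|X_n|$ has no limit. If it is transient,
$|X_n|\to\infty$ almost surely. Therefore $|X_n|\to\infty$ almost surely
on $B_\nu$. Since $X_n\cdot\ell/|X_n|\to\nu\cdot\ell$ on this event,
\begin{equation}\label{eq:inclusion}
 \ell\cdot\nu>0\quad\Longrightarrow\quad
 B_\nu\subset C_\ell\subset A_\ell\quad P_0\text{-a.s.}
\end{equation}
Thus \textit{ii}) implies \textit{iii}). Finally, \textit{iii}) gives
\textit{i}) with $\mathcal O=\{\ell:\ell\cdot\nu>0\}$.
\end{proof}

\begin{rem}
The proof that \textit{i}) implies \textit{ii}) does not need
ellipticity. It suffices to let $q_N$ be any probability vector when
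$w(N)=0$, since such counts almost surely never occur. It also covers
any finite set of steps of length at most $R$: replace $k$ by $Rk$ in
\eqref{eq:records}, and $c$ by $cR$ in the bounds derived from it.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Suppose that $\nu'\neq-\nu$ and let $\ell=\nu+\nu'$. Then
$\ell\cdot\nu=\ell\cdot\nu'>0$, so $B_\nu\cup B_{\nu'}\subset C_\ell$
almost surely by \eqref{eq:inclusion}. Proposition~\ref{prop:main}
allows only one asymptotic direction on $C_\ell$, hence $\nu'=\nu$.
\end{proof}

\end{document}
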